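# A short proof of the sup-norm maxiset theorems for kernel estimators

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Bertin & Rivoirard (2007) showed that, in Gaussian white noise and for non-integer $\beta$, the functions that a kernel estimator or the Lepski procedure recovers in sup-norm at the rate $(\log n/n)^{\beta/(2\beta+d)}$ form the Besov space $\mathcal B^\beta_{\infty,\infty}$. We give a short and self-contained proof of both results. A geometric series replaces any integrable kernel by a smooth one with at most twice the bias, and the Gaussian density at a single point controls the index selected by the Lepski procedure. The proof needs no derivative of the kernel and also gives equality for integer $\beta$.

*Key Words:* Besov spaces, kernel estimator, Lepski procedure, maxiset, Neumann series, sup-norm.

## 1 Introduction

Suppose that we observe

$$dY_t=f(t)\,dt+\frac{\sigma}{\sqrt n}\,dW_t,\qquad t\in[0,1]^d,$$

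with $W$ a Brownian sheet, $\sigma>0$ known and $n\ge2$. The signal $f$ lies in the space $\mathbb L_\infty^{per}$ of essentially bounded 1-periodic functions on $\mathbb R^d$, and errors are measured by the essential supremum $\|\cdot\|_\infty$. The maxiset approach of Kerkyacharian & Picard (2000) judges a procedure by the set of all signals for which it attains a given rate.

**Definition 1.** *For $1\le p<\infty$, the maxiset of a procedure $\hat f=(\hat f_n)_n$ at the rate $\rho=(\rho_n)_n$ is*

$$MS(\hat f,\rho,p)=\Big\{f\in\mathbb L_\infty^{per}:\ \sup_n\rho_n^{-p}\,\mathbb E\|\hat f_n-f\|_\infty^p<\infty\Big\}.$$

We use the rate $\psi(\beta)$ given by $\psi_n(\beta)=(\log n/n)^{\beta/(2\beta+d)}$. It is the minimax rate in sup-norm on Hölder classes (Stone (1982)), and it can be attained adaptively (Lepski (1992), Bertin (2005)). Bertin & Rivoirard (2007, Theorems 4 and 5) proved that for non-integer $\beta$ the maxiset at this rate is $\mathcal B^\beta_{\infty,\infty}$, both for a kernel estimator tuned to $\beta$ and for the Lepski procedure. For integer $\beta$, they placed the maxiset of the kernel estimator between the Hölder space and the Besov space. The delicate inclusion is $MS\subset\mathcal B^\beta_{\infty,\infty}$, and we simplify its two main steps.

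The first step is to show that a small bias forces regularity. Bertin and Rivoirard differentiate the kernel, which they therefore assume to be differentiable. Inverse theorems for rough kernels are known in approximation theory. Shapiro (1968) treats them as a Tauberian problem. Lamy & Mironescu (2014), the closest work on this step, characterize Besov spaces of any positive order with merely integrable kernels. Their inverse estimate combines the Littlewood–Paley decomposition, a lemma on convolution with functions of mean zero, and an absorption argument in each frequency block. So the analytic statements below (Propositions 1 and 2) are essentially known, and our contribution is the proof. We also use absorption, but only once, to replace the kernel by a smooth one (Lemma 2). This requires only the density of test functions in $\mathbb L_1$. It uses no Fourier analysis and no equivalence between definitions of Besov spaces.

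The second step is to show that a small risk of the Lepski procedure forces a small bias. The original proof is an induction over the grid of regularities. Each stage uses a lower bound for the supremum of the noise, a deviation bound for the selected index from Bertin (2005), and the inverse theorem. We replace this induction by one remark: an estimator with too small a bandwidth is already too noisy at a single point, whatever $f$ may be. The lower bound for the supremum and the study of arbitrary bandwidths (Proposition 1 and Theorem 1 of the original paper) are then not needed.

The other ingredients are classical, and we prove them in full. Splitting a kernel into a regular part and a small part, then summing a geometric series, is the device of Schmidt (1907) for integral equations. It is also familiar from proofs of Wiener's lemma such as that of Newman (1975). The telescoping in Proposition 1 is a variant of that of Bertin and Rivoirard. Lemma 1 is Kolmogorov's chaining, Proposition 2 is the usual Taylor estimate, and the upper bound for the adaptive risk follows Lepski's argument.

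Section 2 states the results and Section 3 proves them.

## 2 Main results

We write $A\lesssim B$ if $A\le cB$ for a constant $c$ independent of the running parameters $n,j,k,h,q$. For $x\in\mathbb R^d$, $|x|$ is the maximum norm. For a multi-index $\alpha$, $|\alpha|=\alpha_1+\dots+\alpha_d$.

### 2.1 Kernel estimators

We keep the labels of Bertin & Rivoirard (2007) for the conditions on $K:\mathbb R^d\to\mathbb R$:

- $(A_1)$ $K$ vanishes outside a compact set.
- $(A_2)$ $K\in\mathbb L_2(\mathbb R^d)$.
- $(A_3)$ For some $a\in(0,1]$, $\|K(\cdot+t)-K\|_2\lesssim|t|^a$ for $t$ near $0$.

By $(A_2)$, the bound in $(A_3)$ then holds for every $t$. Put $K_h=h^{-d}K(\cdot/h)$. Given $\beta>0$ and $C>0$, the procedure $\hat f_\beta=(\hat f_{n,\beta})_n$ is

$$\hat f_{n,\beta}(t)=\int_{\mathbb R^d}K_{h_{n,\beta}}(t-u)\,dY_u,\qquad h_{n,\beta}=C\Big(\frac{\log n}{n}\Big)^{1/(2\beta+d)}.$$

This bandwidth satisfies

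$$h_{n,\beta}^\beta=C^\beta\psi_n(\beta),\qquad (nh_{n,\beta}^d)^{-1/2}=C^{-d/2}\,\frac{\psi_n(\beta)}{\sqrt{\log n}}.\tag{1}$$

The observations are extended periodically: $\int_{\mathbb R^d}g\,dY$ means $\int_{[0,1]^d}\sum_{j\in\mathbb Z^d}g(u+j)\,dY_u$, and likewise for $W$. If $g$ is supported in a cube of side $\lambda$, the sum has at most $(\lambda+1)^d$ nonzero terms, and at most one if $\lambda<1$. Hence

$$\operatorname{Var}\int g\,dW\le(\lambda+1)^d\|g\|_2^2,\qquad\text{and}\qquad \operatorname{Var}\int g\,dW=\|g\|_2^2\ \text{ if }\lambda<1.\tag{2}$$

Processes are taken jointly measurable in $(t,\omega)$. For such a process $G$ and a random variable $U$, Fubini's theorem gives

$$\|G\|_\infty\le U\ \text{ a.s.}\iff\text{for almost every }t,\ \ |G(t)|\le U\ \text{ a.s.}\tag{3}$$

### 2.2 Maxisets in terms of the bias

The stochastic term and the size of the bias are denoted by

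$$Z_{n,\beta}=\hat f_{n,\beta}-K_{h_{n,\beta}}*f,\qquad b_{n,\beta}=\|K_{h_{n,\beta}}*f-f\|_\infty .$$

The process $Z_{n,\beta}$ is centered Gaussian and does not depend on $f$.

**Lemma 1.** *Under $(A_1)$–$(A_3)$, there is $c_0=c_0(K,\beta,C,\sigma,d)>0$ such that for all $n\ge2$ and $q\ge1$,*

$$\big(\mathbb E\|Z_{n,\beta}\|_\infty^q\big)^{1/q}\le c_0\,\psi_n(\beta)\sqrt{1+q/\log n}.$$

This yields Theorem 3 of the original paper.

**Theorem 1.** *Under $(A_1)$–$(A_3)$, for all $\beta>0$ and $p\ge1$,*

$$MS(\hat f_\beta,\psi(\beta),p)=\big\{f\in\mathbb L_\infty^{per}:\ b_{n,\beta}\lesssim h_{n,\beta}^\beta\big\}.$$

### 2.3 Maxisets in terms of functional spaces

#### 2.3.1 Functional classes

We use the same spaces as the original paper, which follows Meyer (1990). Functions equal almost everywhere are identified.

**Definition 2.** *Let $\beta>0$. A function $f\in\mathbb L_\infty^{per}$ is in $\mathcal B^\beta_{\infty,\infty}$ if, for each integer $N>\beta$, one can find $f_j\in\mathbb L^{per}_\infty$, $j\ge1$, with*

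$$\|f-f_j\|_\infty\lesssim2^{-j\beta},\qquad\max_{|\alpha|=N}\|\partial^\alpha f_j\|_\infty\lesssim2^{j(N-\beta)}.\tag{4}$$

*It is in the Hölder space $\Sigma(\beta)$ if it is of class $C^m$, with $m$ the largest integer strictly below $\beta$, and*

$$[f]_\beta:=\max_{|\alpha|=m}\ \sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^{\beta-m}}<\infty.$$

#### 2.3.2 Assumptions on the kernel

**Definition 3.** *A kernel $K$ is of order $N\ge1$ if it satisfies $(A_1)$–$(A_3)$ and*

- $(A_4)$ $\int K(u)\,du=1$,
- $(A_6)$ $\int u^\alpha K(u)\,du=0$ *for* $0<|\alpha|<N$.

Every kernel in the class $\mathcal K(N)$ of the original paper is of order $N$. That class also imposes a condition $(A_5)$ on the derivatives of $K$, which we drop. As in that paper, $\lceil\beta\rceil$ is the smallest integer *strictly* above $\beta$.

#### 2.3.3 Identification of the maxiset

The following lemma is the key to the inverse estimate.

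**Lemma 2.** *For every $K\in\mathbb L_1(\mathbb R^d)$ there is $L\in C^\infty(\mathbb R^d)$, integrable together with all its derivatives, such that for all bounded $f$ and all $h>0$,*

$$\|f-L_h*f\|_\infty\le2\,\|f-K_h*f\|_\infty .$$

**Proposition 1.** *Let $K\in\mathbb L_1(\mathbb R^d)$ and $\beta>0$. Let $h_n>0$ tend to $0$, with $\inf_nh_{n+1}/h_n>0$. If $f\in\mathbb L_\infty^{per}$ and $\|K_{h_n}*f-f\|_\infty\lesssim h_n^\beta$, then $f\in\mathcal B^\beta_{\infty,\infty}$.*

**Proposition 2.** *Let $K$ be of order $N>\beta$. If $f\in\mathcal B^\beta_{\infty,\infty}$ or $f\in\Sigma(\beta)$, then $\|K_h*f-f\|_\infty\lesssim h^\beta$ for all $h>0$.*

We can now state the main theorem. It contains both parts of Theorem 4 of Bertin & Rivoirard (2007).

**Theorem 2.** *Let $\beta>0$, integer or not, and let $K$ be of order $\lceil\beta\rceil$. For every $p\ge1$,*

$$\Sigma(\beta)\subset MS(\hat f_\beta,\psi(\beta),p)=\mathcal B^\beta_{\infty,\infty}.$$

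### 2.4 The Lepski procedure

Let $B\subset(0,\infty)$ be finite. For each $\gamma\in B$, build $\hat f_{n,\gamma}$ from a kernel $K^\gamma$ of order $\lceil\gamma\rceil$. Given $C_1>0$, set

$$\hat\beta=\max\big\{u\in B:\ \|\hat f_{n,u}-\hat f_{n,\gamma}\|_\infty\le C_1\psi_n(\gamma)\ \text{ for all }\gamma\in B,\ \gamma\le u\big\}$$

and $\hat f=(\hat f_{n,\hat\beta})_n$. The next result contains Theorem 5 of the original paper, where $B$ has no integer element.

**Theorem 3.** *Let $p\ge1$. If $C_1$ is large enough, then for every $\beta\in B$,*

$$MS(\hat f,\psi(\beta),p)=\mathcal B^\beta_{\infty,\infty}.$$

*It suffices that $C_1\ge3c_0\sqrt{1+p}$, where $c_0$ is the largest of the constants of Lemma 1 for $\gamma\in B$.*

## 3 Proofs

### 3.1 Proof of Lemma 1

Write $Z=Z_{n,\beta}$, $h=h_{n,\beta}$ and $v=(nh^d)^{-1/2}$. For $t\in[0,1]^d$, let $\pi_kt$ be obtained by rounding each coordinate down to a multiple of $2^{-k}h$. Put

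$$U_0=\max_t|Z(\pi_0t)|,\qquad U_k=\max_t|Z(\pi_kt)-Z(\pi_{k-1}t)|\quad(k\ge1).$$

Since $\pi_kt$ determines $\pi_{k-1}t$, the maximum $U_k$ involves at most $(1+2^k/h)^d\lesssim n2^{kd}$ centered Gaussian variables. By (2), $(A_2)$ and $(A_3)$, each has standard deviation $\lesssim2^{-ka}v$. For the same reasons, $Z(\pi_kt)\to Z(t)$ in mean square for each $t$. So (3) gives $\|Z\|_\infty\le\sum_kU_k$ a.s.

Take $r=q+\log n+2d/a$. A standard Gaussian variable has $\mathbb L_r$-norm at most $\sqrt r$. Bounding a maximum of $r$-th powers by their sum, we get

$$(\mathbb EU_k^q)^{1/q}\le(\mathbb EU_k^r)^{1/r}\lesssim(n2^{kd})^{1/r}\,2^{-ka}v\sqrt r\le e\,2^{-ka/2}v\sqrt r .$$

Summing over $k$ gives $(\mathbb E\|Z\|_\infty^q)^{1/q}\lesssim v\sqrt{q+\log n}$, and (1) concludes. $\square$

### 3.2 Proof of Theorem 1

By (3), $|\mathbb E\hat f_{n,\beta}(t)-f(t)|\le\mathbb E\|\hat f_{n,\beta}-f\|_\infty$ for almost every $t$. Together with the triangle inequality and Lemma 1, this gives

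$$b_{n,\beta}\le\big(\mathbb E\|\hat f_{n,\beta}-f\|_\infty^p\big)^{1/p}\lesssim b_{n,\beta}+\psi_n(\beta).$$

The theorem follows from (1). $\square$

### 3.3 Proof of Lemma 2

Write $K=S+R$ with $S\in C_c^\infty(\mathbb R^d)$ and $\|R\|_1\le1/2$, and set

$$L=S+R*S+R*R*S+\cdots .$$

Every derivative can be put on $S$. So this series and all its differentiated series converge geometrically, both uniformly and in $\mathbb L_1$, and $L$ has the required regularity. Since $L_h=S_h+R_h*L_h$, we have

$$f-L_h*f=(f-K_h*f)+R_h*(f-L_h*f).$$

The last term has norm at most $\frac12\|f-L_h*f\|_\infty$, which is finite and can be absorbed in the left side. $\square$

### 3.4 Proof of Proposition 1

Let $\tau_j$ be the first term of $(h_n)$ not exceeding $2^{-j}$. Either it is the initial term or its predecessor exceeds $2^{-j}$, so $\tau_j\gtrsim2^{-j}$. With $L$ from Lemma 2, the functions $f_j=L_{\tau_j}*f$ are periodic and smooth, and

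$$\|f-f_j\|_\infty\lesssim2^{-j\beta}.$$

Because convolutions commute,

$$f_{j+1}-f_j=L_{\tau_{j+1}}*(f-f_j)-L_{\tau_j}*(f-f_{j+1}).$$

Let $|\alpha|=N>\beta$. For bounded $g$ we have $\|\partial^\alpha(L_h*g)\|_\infty\le h^{-N}\|\partial^\alpha L\|_1\|g\|_\infty$. Hence $\partial^\alpha f_1$ is bounded and

$$\|\partial^\alpha(f_{j+1}-f_j)\|_\infty\lesssim2^{j(N-\beta)}.$$

Summing this geometric progression gives $\|\partial^\alpha f_j\|_\infty\lesssim2^{j(N-\beta)}$. So (4) holds for every $N>\beta$. $\square$

### 3.5 Proof of Proposition 2

Let $g\in\Sigma(s)$ with $0<s\le N$. By Taylor's formula at $t$, the function $u\mapsto g(t-hu)$ differs by $O([g]_s\,h^s|u|^s)$ from a polynomial of degree less than $N$ with constant term $g(t)$. Integrating against $K$ and using $(A_4)$ and $(A_6)$, we obtain

$$\|K_h*g-g\|_\infty\lesssim[g]_s\,h^s,\tag{5}$$

with a constant independent of $g$. Taking $s=\beta$ settles the case $f\in\Sigma(\beta)$.

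Now let $f\in\mathcal B^\beta_{\infty,\infty}$, with $f_j$ as in (4). Then $[f_j]_N\lesssim2^{j(N-\beta)}$, and (5) with $s=N$ gives

$$\|K_h*f-f\|_\infty\le(1+\|K\|_1)\|f-f_j\|_\infty+\|K_h*f_j-f_j\|_\infty\lesssim2^{-j\beta}+h^N2^{j(N-\beta)}.$$

For $h\le1$, choose $j$ with $2^{-j}<h\le2^{1-j}$. For $h>1$, the bound $(1+\|K\|_1)\|f\|_\infty$ suffices. $\square$

### 3.6 Proof of Theorem 2

By Theorem 1, $f$ is in the maxiset if and only if $b_{n,\beta}\lesssim h_{n,\beta}^\beta$. By Proposition 2, this bound holds on $\mathcal B^\beta_{\infty,\infty}$ and on $\Sigma(\beta)$. Conversely, it implies $f\in\mathcal B^\beta_{\infty,\infty}$ by Proposition 1, since $h_{n,\beta}\to0$ and $h_{n+1,\beta}/h_{n,\beta}\to1$. $\square$

### 3.7 Proof of Theorem 3

For $\gamma\in B$, let $\ell_\gamma=\|\hat f_{n,\gamma}-f\|_\infty$. For each $n$, the biases and all moments of the $\ell_\gamma$ are finite, so only large $n$ matter. The definition of $\hat\beta$ gives

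$$|\ell_{\hat\beta}-\ell_\beta|\le C_1\psi_n(\beta)\qquad\text{on }\{\hat\beta\ge\beta\}.\tag{6}$$

**The maxiset is contained in $\mathcal B^\beta_{\infty,\infty}$.** Let $f\in MS(\hat f,\psi(\beta),p)$. By Markov's inequality and Lemma 1, there is $M$ such that for every $n$ the event

$$\Omega_n=\big\{\ell_{\hat\beta}+\|Z_{n,\beta}\|_\infty\le M\psi_n(\beta)\big\}$$

has probability at least $1/2$.

Fix $\gamma<\beta$ in $B$. By (3), there is a point $t$ such that $|\hat f_{n,\gamma}(t)-f(t)|\le\ell_\gamma$ a.s. By (2), for large $n$ the variable $\hat f_{n,\gamma}(t)-f(t)$ is Gaussian with standard deviation $s_n=\sigma\|K^\gamma\|_2(nh_{n,\gamma}^d)^{-1/2}>0$. Whatever its mean, its density is at most $1/(2s_n)$. So, by (1),

$$\mathbb P\big(\Omega_n\cap\{\hat\beta=\gamma\}\big)\le\mathbb P\big(\ell_\gamma\le M\psi_n(\beta)\big)\le\frac{M\psi_n(\beta)}{s_n}\lesssim\sqrt{\log n}\;\frac{\psi_n(\beta)}{\psi_n(\gamma)}\longrightarrow0,$$

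because the last ratio is a positive power of $\log n/n$.

As $B$ is finite, $\Omega_n\cap\{\hat\beta\ge\beta\}$ has positive probability for large $n$. On this event, (6) gives

$$b_{n,\beta}\le\ell_\beta+\|Z_{n,\beta}\|_\infty\le(M+C_1)\psi_n(\beta).$$

The two outer terms are deterministic. Hence $b_{n,\beta}\lesssim h_{n,\beta}^\beta$, and $f\in\mathcal B^\beta_{\infty,\infty}$ by Proposition 1.

**The maxiset contains $\mathcal B^\beta_{\infty,\infty}$.** Let $f\in\mathcal B^\beta_{\infty,\infty}$. For $\gamma<\beta$ in $B$, choose $s$ with $\gamma<s<\min(\beta,\lceil\gamma\rceil)$. Proposition 2 gives $\|K^\beta_h*f-f\|_\infty\lesssim h^\beta\le h^s$ for $h\le1$, so $f\in\mathcal B^s_{\infty,\infty}$ by Proposition 1. Proposition 2 now applies to $K^\gamma$ with exponent $s$, and

$$b_{n,\gamma}+b_{n,\beta}\lesssim h_{n,\gamma}^s+h_{n,\beta}^\beta=o(\psi_n(\gamma)).$$

Set $X_\gamma=(\ell_\gamma+\ell_\beta)/(C_1\psi_n(\gamma))$ and $q=p\log n$, so that $q\ge p$ for $n\ge3$. By Lemma 1 and the choice of $C_1$, for large $n$,

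$$(\mathbb EX_\gamma^q)^{1/q}\le\frac{c_0\sqrt{1+p}}{C_1}+o(1)\le\frac1e,\qquad\text{that is,}\qquad\mathbb EX_\gamma^q\le n^{-p}.$$

Let $X=\max_{\gamma<\beta}X_\gamma$, with $X=0$ if $\beta=\min B$. If $\hat\beta<\beta$, then $u=\beta$ fails one of the comparisons defining $\hat\beta$, so $X>1$. Since $\psi_n(\hat\beta)\le1$, we then have $\ell_{\hat\beta}^p\le C_1^pX^p\le C_1^pX^q$. If $\hat\beta\ge\beta$, we use (6). Altogether,

$$\mathbb E\,\ell_{\hat\beta}^p\le\mathbb E\big(\ell_\beta+C_1\psi_n(\beta)\big)^p+C_1^p\operatorname{card}(B)\,n^{-p}\lesssim\psi_n(\beta)^p,$$

by Theorem 2 and because $n^{-1}\lesssim\psi_n(\beta)$. $\square$
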